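\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sD}{{\mathcal D}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
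\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\title{Integral Shioda-Inose correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Shioda-Inose structure gives a Hodge isometry between the transcendental lattices of a K3 surface $X$ and an abelian surface $A$, and an algebraic cycle which induces twice this isometry. We show that the isometry itself is induced by a cycle with integer coefficients for two classes of abelian surfaces. The first contains the Humbert surface of discriminant $\Delta$, unless $-3\Delta$ is a square in both $\Q_3$ and $\Q_5$. The second contains Jacobians of Picard number one which are dense in the Siegel threefold. We deduce cases of the integral Hodge conjecture for $X \times A$ and for products of two K3 surfaces.
\end{abstract}

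\maketitle

\section{Introduction}

This paper is about the integral Hodge conjecture for the product of a complex abelian surface $A$ and the K3 surface $X$ with the same transcendental lattice. The Hodge isometry $\varphi: T_X \to T_A$ comes from an integral Hodge class on the fourfold $X \times A$. We ask whether that class is a $\Z$-linear combination of classes of algebraic surfaces.

Shioda and Inose \cite{SI} constructed $X$, for $A$ of Picard number four, as a double cover of the Kummer surface of $A$. Morrison \cite{Mo} extended the construction to all abelian surfaces. The two double covers of the Kummer surface give a correspondence between $X$ and $A$, so $\varphi$ is algebraic with rational coefficients. However, this correspondence induces $2\varphi$ and not $\varphi$.

Much more is now known with rational coefficients. Following work of Mukai \cite{Mu2}, Buskin \cite{Bu} and Huybrechts \cite{H3} proved that rational Hodge isometries between K3 surfaces are algebraic. Varesco \cite{V} used quotients by symplectic automorphisms to treat some Hodge similarities, and a proof of the rational Hodge conjecture for all products of K3 surfaces has been announced in \cite{OA}. These results do not remove the factor $2$. Such a factor can be unavoidable on a fourfold with trivial canonical bundle: Engel, de Gaay Fortman and Schreieder \cite{EGS} show that no odd multiple of $\Theta^2/2$ is algebraic on a very general principally polarized abelian fourfold.

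Here we remove the factor $2$ by producing a second correspondence, which induces an odd multiple of $\varphi$. We give two constructions. The first applies when $A$ has a line bundle $L$ with $L^2=-2m$, where $m$ is odd and is of the form $x^2+xy+y^2$ or five times such a number. It realizes a surface isogenous to $A$ in the fixed locus of an automorphism of order three of a holomorphic symplectic manifold. This covers all products of elliptic curves. It also covers all principally polarized surfaces of Picard number at least two, apart from those of Picard number two whose discriminant satisfies explicit conditions at both $3$ and $5$. The only excluded discriminant below $100$ is $33$. The second construction applies to Jacobians of curves of genus two with a special map of degree three to $\Proj^1$. It uses an elliptic K3 surface which is a quotient of the square of a curve of genus four, and it reaches surfaces of Picard number one. We do not settle the question for every $A$. In particular, it remains open for the very general Jacobian.

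Both constructions have precedents. Namikawa \cite{Na} found a symplectic fourfold with an automorphism of order three fixing an abelian surface. Beckmann and Oberdieck \cite{BO} relate fixed loci in moduli spaces to equivariant derived categories. Garbagnati and Prieto Monta\~nez \cite{GP} study an analogue of order three of Shioda-Inose structures, for abelian surfaces which themselves have a symplectic automorphism of order three. The use of quotients of powers of a cyclic cover to construct correspondences goes back to Schoen \cite{Sc} and Paranjape \cite{P}.

Section \ref{sec:lattices} collects facts on lattices. Section \ref{sec:K3} treats correspondences between K3 surfaces with odd denominators. In Section \ref{sec:symp} we construct the symplectic manifolds, and in Section \ref{sec:main} we state and prove the main theorem. Section \ref{sec:ppas} applies it to principally polarized surfaces, and Section \ref{sec:IHC} to the integral Hodge conjecture.

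\section{Preliminaries on lattices}\label{sec:lattices}

Throughout, $R=\Z_{(2)}$ is the ring of rational numbers with odd denominator, and $\omega$ is a primitive cube root of unity. For a lattice $\Lambda$, we write $\Lambda_R=\Lambda\otimes R$, $\Lambda^*$ for the dual lattice, and $\Lambda(n)$ for $\Lambda$ with its form multiplied by $n$. Discriminants are taken in absolute value. The hyperbolic plane $U$ satisfies $U(n)_R\cong U_R$ for odd $n$.

\begin{definition}
A linear map $f$ of rational quadratic spaces is a {\em similarity} of {\em multiplier} $n>0$ if $f(x)\cdot f(y)=n\,(x\cdot y)$ for all $x,y$. A rational number is {\em admissible} if it equals $3^i5^jc^2$ with $i,j\in\{0,1\}$ and $c\in R^\times$.
\end{definition}

The admissible numbers form a subgroup of $R^\times$. We will need the theorems of Witt and Cartan-Dieudonn\'e over a local ring, in the following case.

\begin{theorem}[{\cite[\S 4]{Kn}}]\label{thm:witt}
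Let $\Lambda=U^3\oplus E_8(-1)^2$. Every isometry between two primitive sublattices of $\Lambda_R$ extends to $\Lambda_R$. Every isometry of $\Lambda_R$ is a product of reflections in primitive vectors $b\in\Lambda$ with $b^2/2$ odd.
\end{theorem}

We also use two elementary facts. First, if $N$ is a primitive non-degenerate sublattice of a unimodular $R$-lattice $\Lambda$, then orthogonal projection maps $\Lambda$ onto $N^*$. Hence
\begin{equation}\label{eq:glue}
N^*\subset \Lambda+N^\perp\otimes\Q .
\end{equation}
Second, a non-degenerate lattice with an isometry of order three splits over $\Z[1/3]$ as the orthogonal sum of the invariant sublattice and its complement. Over $\Q$, the complement is an orthogonal sum of rescaled copies of $A_2$. So it has even rank, and its discriminant is a power of $3$ times a square.

\section{K3 surfaces}\label{sec:K3}

\subsection{Background}

We work over $\C$, and K3 surfaces are projective. For a smooth projective surface $S$, let $T_S$ be the orthogonal complement of $\NS(S)$ in $H^2(S,\Z)$ modulo torsion. A cycle of codimension two on $S\times S'$ induces a map $T_S\to T_{S'}$, and the transposed cycle induces the adjoint map.

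\begin{definition}
A map $f:T_S\otimes\Q\to T_{S'}\otimes\Q$ is {\em algebraic} if it is induced by a cycle with integer coefficients. It is {\em $R$-algebraic} if some odd multiple of it is algebraic.
\end{definition}

Both properties are preserved by sums, by composition, and by passing to the adjoint $f^t$. For a K3 or abelian surface, the Hodge structure $T_S\otimes\Q$ is irreducible. So an $R$-algebraic similarity $f$ between two such surfaces, with multiplier $n\in R^\times$, has the $R$-algebraic inverse $f^t/n$. In particular, it maps $T_S\otimes R$ onto $T_{S'}\otimes R$.

A perfect complex $\sE$ twisted by a Brauer class has a Chern character $\ch(\sE)$. It is a rational algebraic class, and it is additive and multiplicative \cite[\S 2.1]{H3}. If the twist is given by a class $B\in H^2(-,\Q)$, then $e^B\ch(\sE)$ is the Chern character of a class in topological K-theory \cite[Proposition 1.2]{HS}.

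\begin{lemma}\label{lem:untwist}
Let $X$ be a K3 surface and $S$ a smooth projective surface. Let $\sE$ be a perfect complex on $X\times S$ twisted by $\alpha\boxtimes\beta$, where $\alpha\in\Br(X)$ and $\beta\in\Br(S)$ have odd order. Then the map $f:T_X\otimes\Q\to T_S\otimes\Q$ induced by $\ch_2(\sE)$ is $R$-algebraic.
\end{lemma}

\begin{proof}
The period and index of a Brauer class have the same prime factors, and reflexive twisted sheaves on a smooth surface are locally free. So there are twisted vector bundles $V$ on $X$ and $V'$ on $S$, of odd ranks $r$ and $r'$, such that $\sE'=\sE\otimes(V\boxtimes V')$ is untwisted. The class $c_2(\sE')+rr'\ch_2(\sE)$ is a rational combination of products of divisor classes and of classes pulled back from the factors. These annihilate $T_X$, because $\NS(X\times S)=\NS(X)\oplus\NS(S)$. Thus the integral cycle $c_2(\sE')$ induces $-rr'f$.
\end{proof}

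\subsection{Shioda-Inose structures}

Let $A$ be an abelian surface, and let $\pi_A:A\dashrightarrow Y=\Km(A)$ be the quotient map. Then $\pi_{A*}:T_A(2)\to T_Y$ is a Hodge isometry.

\begin{theorem}[Morrison {\cite[\S 6]{Mo}}]
There is a K3 surface $X$ with a symplectic involution whose quotient map $\pi_X:X\dashrightarrow Y$ induces a Hodge isometry $\pi_{X*}:T_X(2)\to T_Y$.
\end{theorem}

We call $X$ the {\em partner} of $A$, and we call
$$
\varphi=\pi_{A*}^{-1}\pi_{X*}:T_X\to T_A
$$
the {\em Shioda-Inose isometry}. Since $\pi_A^*\pi_{A*}=2$ on $T_A$, the map $2\varphi=\pi_A^*\pi_{X*}$ is algebraic.

\subsection{Isogenies of odd degree}

The next proposition follows by keeping track of the prime $2$ in the argument of \cite{H3}.

\begin{proposition}\label{prop:isometry}
Let $X$ and $X'$ be K3 surfaces. Every bijective Hodge isometry $T_X\otimes R\to T_{X'}\otimes R$ is $R$-algebraic.
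\end{proposition}

\begin{proof}
Choose markings. By Theorem \ref{thm:witt}, the isometry extends to $H^2(X,R)$, and the extension is a product of reflections in primitive vectors $b$ with $b^2/2$ odd. The intermediate periods are periods of projective K3 surfaces, by surjectivity of the period map. So we may assume that there is a single reflection. In that case Huybrechts \cite[\S\S 1.2--1.3]{H3} constructs a twisted Fourier-Mukai kernel on $X\times X'$ whose Chern character induces the isometry up to sign. The orders of its two Brauer classes divide $b^2/2$, so Lemma \ref{lem:untwist} applies.
\end{proof}

To change the multiplier we use symplectic quotients, as in \cite{V}.

\begin{proposition}\label{prop:similarity}
Let $X$ and $X'$ be K3 surfaces, and suppose that $T_X\otimes R$ embeds primitively in $U_R^3$. Every bijective Hodge similarity $f:T_X\otimes R\to T_{X'}\otimes R$ with admissible multiplier is $R$-algebraic.
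\end{proposition}

\begin{proof}
After scaling $f$ by a unit, its multiplier is $1$, $3$, $5$ or $15$. Let $p\in\{3,5\}$, and let $K_p$ be the sublattice of the K3 lattice fixed by a symplectic automorphism of order $p$. It has $U\oplus U(p)^2$ as an orthogonal summand \cite[Theorem 4.1]{GS}. Hence $T_X\otimes R$ embeds primitively in $K_p\otimes R$.

The image of the period of $X$ is the period of a K3 surface $X_1$ with $T_{X_1}\otimes R=T_X\otimes R$. This identification is $R$-algebraic by Proposition \ref{prop:isometry}. Since $\NS(X_1)$ contains $K_p^\perp$ primitively, $X_1$ has a symplectic automorphism of order $p$ \cite[Theorem 4.15]{Nik}. Let $X_2$ be the minimal resolution of the quotient. Push-forward $T_{X_1}\to T_{X_2}$ is an algebraic similarity of multiplier $p$. Therefore $T_{X_2}\otimes R\cong T_X(p)\otimes R$, which again embeds primitively in $U_R^3$.

After at most two such steps we have a K3 surface $X''$ and an $R$-algebraic bijection $h:T_X\otimes R\to T_{X''}\otimes R$ with the same multiplier as $f$. Now apply Proposition \ref{prop:isometry} to $fh^{-1}$.
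\end{proof}

\section{Holomorphic symplectic manifolds}\label{sec:symp}

\subsection{Background}

An irreducible holomorphic symplectic manifold $M$ is of {\em $K3^{[n]}$ type} if it deforms to the Hilbert scheme of $n\geq2$ points on a K3 surface. The Beauville-Bogomolov form $q$ on $H^2(M,\Z)$ then has signature $(3,20)$ and discriminant $2n-2$. We use the following results.

\begin{enumerate}
\item[(H1)] Birational irreducible symplectic manifolds are deformation equivalent, and the birational map induces a Hodge isometry on $H^2$. Such a manifold is projective if it has an integral $(1,1)$-class of positive square \cite{H1}.
\item[(H2)] If $M$ contains no rational curve, its K\"ahler cone is the whole positive cone \cite[\S 3]{H2}.
\item[(H3)] Let $v$ be a primitive algebraic vector of square $2k>0$ in the Mukai lattice $\widetilde H(X,\Z)$ of a K3 surface. The moduli space $M(v)$ of stable objects for a generic Bridgeland stability condition is of $K3^{[k+1]}$ type. So is the moduli space of stable sheaves for a generic polarization, if $v$ has positive rank. A twisted universal family induces a Hodge isometry $\theta:v^\perp\to H^2(M(v),\Z)$. See \cite[Theorem 8.1]{Y} and \cite[\S 6]{BM1}.
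\item[(H4)] A projective manifold of $K3^{[n]}$ type whose transcendental lattice is Hodge isometric to that of a K3 surface is birational to a moduli space of stable sheaves on a K3 surface \cite[Proposition 4]{A}. It is therefore isomorphic to some $M(v)$ \cite[Theorem 1.2]{BM2}.
\end{enumerate}

The hypothesis of (H4) holds whenever the transcendental lattice has rank at most four, since it then embeds primitively in the K3 lattice \cite[\S 2]{Mo}.

\subsection{A fixed abelian surface}

Let $k$ be a product of distinct primes congruent to $1$ modulo $3$. We allow $k=1$.

\begin{proposition}\label{prop:seed}
There is a manifold $M$ of $K3^{[k+1]}$ type with a symplectic automorphism $\tau$ of order three, and an abelian surface $i:\Sigma\hookrightarrow M$ which is a connected component of the fixed locus, with the following properties.
\begin{enumerate}
\item The lattice $N=H^2(M,\Z)^\tau$ has signature $(3,2)$, and $i^*:N\to H^2(\Sigma,\Z)$ is a similarity of multiplier $3$.
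\item The image $i^*N_R$ is the orthogonal complement in $H^2(\Sigma,R)$ of an integral class $L'$ of square $-2k'$, where $k'/k$ is a power of $3$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\em A line bundle.} Let $E$ be an elliptic curve without complex multiplication. Put $A_0=E\otimes\Z[\omega]\cong E\times E$. Multiplication by $\omega$ gives an automorphism $g$ which preserves the $2$-form. Let $G=\langle g\rangle$.

The group $\NS(A_0)$ consists of the integral symmetric bilinear forms on $\Z[\omega]$, and the self-intersection of a form is twice its determinant. The invariant forms are the multiples of the polarization $H=\Tr(x\bar y)$, which has $H^2=6$. Choose $a\in\Z[\omega]$ of norm $k$, and put
$$
\ell=\tfrac13\big(\Tr(a)\Tr(x\bar y)+\Tr(axy)\big).
$$
Since $\Tr(z)\equiv2z\pmod{\sqrt{-3}}$, the form $\ell$ is integral, and $\ell\cdot H=2\Tr(a)$ is prime to $3$. A form $\Tr(bxy)$ has determinant $-3b\bar b$. It follows that
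\begin{equation}\label{eq:ell}
(\ell-g^*\ell)^2=(\ell-g^{2*}\ell)^2=-2k .
\end{equation}

{\em The moduli space.} For $\sL\in\Pic^\ell(A_0)$, consider the $G$-equivariant bundle
$$
\Ind\sL=\sL\oplus g^*\sL\oplus g^{2*}\sL .
$$
It is $H$-semistable of slope $\ell\cdot H$. Every equivariant sheaf has degree divisible by $6$, so none of rank one or two has this slope. Hence a semistable equivariant sheaf of rank three and slope $\ell\cdot H$ is slope stable as an equivariant sheaf.

The moduli space of these sheaves, with fixed Hilbert polynomial, is projective \cite{Nir}. Let $M$ be the connected component containing the $\Ind\sL$. For $F\in M$, Serre duality shows that the trace $\Ext^2_G(F,F)\to H^2(\mathcal O_{A_0})$ is an isomorphism. So $M$ is smooth and symplectic, by Mukai's argument \cite{Mu1}.

Tensoring with a non-trivial character of $G$ fixes each $\Ind\sL$, and so defines an automorphism $\tau$ of $M$. The tangent space at $\Ind\sL$ is
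$$
\Ext^1(\sL,\sL)\oplus\Ext^1(\sL,g^*\sL)\oplus\Ext^1(\sL,g^{2*}\sL).
$$
The summands have dimensions $2,k,k$ by \eqref{eq:ell}. The automorphism $\tau$ acts trivially on the first, and by primitive cube roots of unity on the other two. The map $\sL\mapsto\Ind\sL$ is injective, since $\ell$, $g^*\ell$ and $g^{2*}\ell$ are distinct. Thus $\dim M=2k+2$, and $\Sigma=\Pic^\ell(A_0)$ is a connected component of the fixed locus.

{\em The deformation type.} Let $X_0$ be the K3 surface which resolves $A_0/G$. Let $Z\subset X_0\times A_0$ be the universal family of $G$-clusters, with projections $p_1,p_2$. The functor $\Phi(F)=(p_{1*}p_2^*F)^G$ gives an equivalence of derived categories \cite{BKR}. It takes vector bundles to vector bundles, and away from the exceptional curves it is just descent.

Hence $\Phi(\Ind\sL)$ is slope stable for the nef class $H_0$ on $X_0$ induced by $H$. The $H_0$-slopes of its subsheaves of smaller rank fall short of its own by a fixed positive amount, and their slopes for a given ample class $h$ are bounded above. So the bundle is stable for a generic polarization $H_0+\epsilon h$ with $\epsilon$ small. Its Mukai vector $v_0$ has square $2k$, and is primitive because $k$ is squarefree. Therefore $\Phi$ maps a dense open subset of $M$ injectively to $M(v_0)$, and the two are birational. It follows that $M$ is irreducible symplectic, and of $K3^{[k+1]}$ type by (H1) and (H3).

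{\em The restriction map.} Applying $\Phi$ to a twisted universal family on $M$ gives a Hodge morphism $\theta_0:T_{X_0}\otimes\Q\to H^2(M,\Q)$. It agrees with the isometry of (H3), since the two give the same $2$-form on a dense open set.

Over $\Sigma$ the family is $p_{1*}p_2^*\sP$, where $\sP$ is a Poincar\'e bundle on $A_0\times\Sigma$. By Grothendieck-Riemann-Roch, $i^*\theta_0$ is, up to sign, pull-back under the map $A_0\dashrightarrow X_0$ of degree three, followed by the Fourier transform $T_{A_0}\to T_\Sigma$. The latter is an isometry. So $i^*$ has multiplier $3$ on the image of $\theta_0$. In particular, the symplectic form does not vanish on $\Sigma$, and so $\tau$ preserves it.

The lattice $N$ has three positive directions. The periods of small deformations of $(M,\tau)$ fill an open subset of the quadric $q=0$ in $\Proj(N\otimes\C)$. The fixed surface deforms along with $(M,\tau)$, and a holomorphic $2$-form on a surface has square zero. So the quadratic form $x\mapsto(i^*x)^2$ on $N$ vanishes on this quadric. It is therefore a multiple of $q$, and the multiple is $3$.

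In particular, $N$ has rank at most $6$. Its rank is odd, because $H^2(M,\Z)$ has rank $23$. It contains the transcendental lattice, of rank $3$, and an invariant ample class. So its rank is $5$, which proves (1).

Finally, $H^2(M,\Z)$ has squarefree discriminant $2k$. By the last paragraph of Section \ref{sec:lattices}, the discriminants of $N$ and $i^*N$ are $2k$ times a power of $3$. Hence $i^*N$ is primitive over $\Z[1/3]$ in the unimodular lattice $H^2(\Sigma,\Z)$. A generator $L'$ of its orthogonal complement satisfies (2).
\end{proof}

\subsection{Deformations}

The period domain
$$
\sD=\{x\in\Proj(N\otimes\C): q(x)=0,\ q(x,\bar x)>0\}
$$
is the connected manifold of oriented positive planes in $N\otimes\R$. In a deformation $(M',\tau')$ of $(M,\tau)$, the surface $\Sigma$ deforms to a complex torus $\Sigma'$ fixed pointwise by $\tau'$. We identify the cohomology of $M'$ and $\Sigma'$ with that of $M$ and $\Sigma$ by parallel transport, which respects $i^*$. The following is an equivariant form of the twistor argument for surjectivity of the period map \cite{H1}.

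\begin{proposition}\label{prop:periods}
Every point of $\sD$ is the period of a deformation of $(M,\tau)$.
\end{proposition}

\begin{proof}
Call a plane $P\in\sD$ generic if $P^\perp\cap N=0$. Generic planes are dense, so one of them is reached by a small deformation.

Suppose that $(M',\tau')$ has generic period $P$. Then $M'$ contains no curve, for the sum of its three translates would give a non-zero invariant rational class orthogonal to $P$. By (H2), any positive three-dimensional space $W\subset N\otimes\R$ containing $P$ is spanned by $P$ and an invariant K\"ahler class. The automorphism $\tau'$ acts on the corresponding twistor family, whose periods are all the oriented planes in $W$.

Now let $P_0=\langle a_0,b_0\rangle$ be any point of $\sD$. Choose $c$ with $c^\perp\cap N=0$ such that $\langle a_0,b_0,c\rangle$ is a positive three-dimensional space. Two generic planes $\langle a,b\rangle$ and $\langle a',b'\rangle$ near $P_0$ are joined by the chain of generic planes
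$$
\langle a,b\rangle,\quad\langle a,c\rangle,\quad\langle b',c\rangle,\quad\langle a',b'\rangle,
$$
in which consecutive terms lie in a positive three-dimensional space. Since $\sD$ is connected, all generic planes are reached. In particular $\langle a_0,c\rangle$ is reached, and from it so is $P_0$.
\end{proof}

\section{Odd correspondences between abelian and K3 surfaces}\label{sec:main}

\subsection{Main theorem}

We now state the main result. Its proof occupies the rest of this section.

\begin{theorem}\label{thm:main}
Let $A$ be a complex abelian surface with partner $X$. Assume one of the following.
\begin{enumerate}
\item[(a)] There is a class $L\in\NS(A)$ with $L^2=-2m$, where $m$ is an odd positive integer in which every prime $p\equiv2\pmod3$ other than $5$ has even exponent.
\item[(b)] There is an isogeny of admissible degree from $A$ to the Jacobian of a curve $C$ of genus two, and $C$ has a map of degree three to $\Proj^1$ with exactly three points of total ramification.
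\end{enumerate}
Then the Shioda-Inose isometry $\varphi:T_X\to T_A$ is induced by a cycle on $X\times A$ with integer coefficients.
\end{theorem}

\begin{remark}
Condition (a) makes no genericity assumption and does not refer to a polarization. It holds for every product of two elliptic curves, with $L$ the difference of the two factors.
\end{remark}

In each case we will find an $R$-algebraic similarity with admissible multiplier from $T_A$ to the transcendental lattice of some K3 surface $X'$, which need not be $X$.

\subsection{Surfaces with a class of negative square}

\begin{proposition}\label{prop:a}
Under hypothesis (a), there are a K3 surface $X'$ and an $R$-algebraic similarity $T_A\otimes\Q\to T_{X'}\otimes\Q$ with admissible multiplier.
\end{proposition}

\begin{proof}
Let $k$ be the product of the primes congruent to $1$ modulo $3$ which have odd exponent in $m$. Take $M,\tau,\Sigma,L'$ from Proposition \ref{prop:seed}. Then $k'/m$ is admissible.

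View $L$ and $L'$ as elements of $\bigwedge^2H^1$. Their Pfaffians are odd, so there is an isomorphism $h:H^1(A,R)\to H^1(\Sigma,R)$ with $\bigwedge^2h(L)=L'$. The map $\bigwedge^2h$ is a similarity of multiplier $k'/m$. It takes $H^{2,0}(A)$ into the orthogonal complement of $L'$, and hence to $i^*x$ for some $x\in\sD$.

By Proposition \ref{prop:periods}, there is a deformation $(M',\tau',\Sigma')$ with period $x$. Then $\bigwedge^2h$ takes $H^{2,0}(A)$ to $H^{2,0}(\Sigma')$. A decomposable bivector determines its plane, so $h$ is an isomorphism of Hodge structures. Thus $\Sigma'$ is an abelian surface, and an odd multiple of $h$ is induced by an isogeny $\Sigma'\to A$. In particular, $\bigwedge^2h:T_A\otimes\Q\to T_{\Sigma'}\otimes\Q$ is $R$-algebraic.

The class $L'$ lies in $\NS(\Sigma')$ and has negative square. So the projection to $L'^\perp$ of an ample class on $\Sigma'$ has positive square. It comes from a rational $(1,1)$-class on $M'$, so $M'$ is projective by (H1). The transcendental lattice of $M'$ has rank at most four. By (H4), we have $M'=M(v)$ for a vector $v$ of square $2k$ on a K3 surface $X'$.

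Let $\sE$ be the restriction of a twisted universal complex to $X'\times\Sigma'$. It is twisted by a class $\beta\in\Br(\Sigma')$. We claim that $\beta$ has odd order. Since $H^3(\Sigma',\Z)$ is torsion-free, $\beta$ is given by some $B\in H^2(\Sigma',\Q)$. For $u\in\widetilde H(X',\Z)$, let $r(u)$ and $c(u)$ be the components of degree $0$ and $2$ of
$$
\mathrm{pr}_{\Sigma'*}\big(e^B\ch(\sE)\sqrt{\td_{X'}}\;u^\vee\big).
$$
This is the Chern character of a topological K-theory class, so $c(u)\in H^2(\Sigma',\Z)$. We have $r(u)=-\langle u,v\rangle$, and $c=\pm i^*\theta$ on $v^\perp$. Since $v$ and $\ch(\sE)$ are algebraic, we also have
$$
c(v)+2kB\in\NS(\Sigma')\otimes\Q .
$$
Choose $w\in\widetilde H(X',\Z)$ with $\langle v,w\rangle=1$, and put $\delta=v/2k-w$. This vector is orthogonal to $v$ and pairs integrally with $v^\perp$. So $\theta(\delta)\in H^2(M',\Z)^*$, and
$$
B\in\mp\, i^*\theta(\delta)+H^2(\Sigma',\Z)+\NS(\Sigma')\otimes\Q .
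$$
As $\tau'$ fixes $\Sigma'$ pointwise, $i^*$ factors through the orthogonal projection to $N\otimes\Q$. Hence $i^*\theta(\delta)\in i^*(N^*)$. By Proposition \ref{prop:seed} and \eqref{eq:glue}, this group is contained in $H^2(\Sigma',R)+\Q L'$. Therefore $B\in H^2(\Sigma',R)+\NS(\Sigma')\otimes\Q$, which proves the claim.

By Lemma \ref{lem:untwist}, the map $i^*\theta:T_{X'}\otimes\Q\to T_{\Sigma'}\otimes\Q$ is $R$-algebraic. It has multiplier $3$, because $\theta(T_{X'})\subset N$. So $(i^*\theta)^t\circ\bigwedge^2h$ is an $R$-algebraic similarity of admissible multiplier $3k'/m$.
\end{proof}

\subsection{Triple covers of genus two}

\begin{proposition}\label{prop:b}
Let $C$ be a curve as in hypothesis (b), with Jacobian $J$. There are an elliptic K3 surface $X'$ and an algebraic similarity $T_J\to T_{X'}$ of multiplier $3$.
\end{proposition}

\begin{proof}
By the Riemann-Hurwitz formula, the triple cover has two further branch points, both simple. Choose a coordinate $s$ on $\Proj^1$ in which these are $0$ and $\infty$, and write $a_1^2,a_2^2,a_3^2$ for the other three.

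The Galois closure $D$ has group $S_3$. It is a cyclic triple cover of the line with coordinate $u=\sqrt s$, with mutually inverse local monodromies at $a_j$ and $-a_j$. For suitable signs of the $a_j$, it is therefore the curve of genus four
\begin{equation}\label{eq:D}
D:\quad y^3=\prod_{j=1}^3\frac{u-a_j}{u+a_j}.
\end{equation}
The group is generated by $\eta(u,y)=(u,\omega y)$ and $\sigma(u,y)=(-u,1/y)$, and $C=D/\sigma$.

On $D\times D$, use subscripts for the actions on the two factors, and let $\kappa$ exchange the factors. Put
$$
\xi=\eta_1\eta_2^{-1},\qquad\zeta=\eta_1\eta_2,\qquad\iota=\sigma_1\sigma_2 .
$$
The group $\Gamma=\langle\xi,\iota,\kappa\rangle$ has order $12$.

We first show that $(D\times D)/\Gamma$ is birational to a K3 surface $X'$. The functions invariant under $\xi$ and $\kappa$ are generated by $e_1=u_1+u_2$, $e_2=u_1u_2$ and $z=y_1y_2$. They satisfy
$$
\prod_{j=1}^3(e_2-a_je_1+a_j^2)=z^3\prod_{j=1}^3(e_2+a_je_1+a_j^2).
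$$
The two triangles in this equation meet in nine distinct points, so it defines a smooth plane cubic over $\C(z)$. The involution $\iota$ sends $(e_1,e_2,z)$ to $(-e_1,e_2,1/z)$, and preserves the point $(e_1,e_2)=(0,-a_1^2)$ of the cubic. So the cubic descends to an elliptic curve over $\C(z+1/z)$. Let $X'$ be its relatively minimal model.

The space $H^0(D,K_D)$ is the sum of two eigenspaces $W$ and $W'$ of $\eta$. They are exchanged by $\sigma$, so each has dimension two. The holomorphic $2$-forms on $D\times D$ invariant under $\xi$ and $\kappa$ form $\bigwedge^2W\oplus\bigwedge^2W'$, and $\iota$ exchanges the two summands. Hence $p_g(X')=1$. A relatively minimal elliptic surface over $\Proj^1$ with a section and with $p_g=1$ is a K3 surface.

Next, consider the natural maps $f:\Sym^2D\to J$ and $\pi:\Sym^2D\dashrightarrow X'$, of degrees $4$ and $6$. The automorphism $\zeta$ commutes with $\kappa$, so it acts on $\Sym^2D$. Define the algebraic map
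$$
\gamma=\pi_*\,\zeta^*f^*:T_J\to T_{X'} .
$$
Let $t\in T_J$, and let $x$ and $x'$ be the pull-backs of $t$ and $\gamma(t)$ to the transcendental lattice of $D\times D$. Then $x^2=8t^2$ and $x'^2=12\gamma(t)^2$. The class $x$ is fixed by $\sigma_1$ and $\sigma_2$. It lies in $H^1(D)\otimes H^1(D)$, where $1+\eta_j+\eta_j^2=0$.

Put $e=1+\xi+\xi^2$, so that $e\eta_2=e\eta_1$. The six elements of $\langle\xi,\iota\rangle$ represent the cosets of $\langle\kappa\rangle$ in $\Gamma$. Therefore
$$
x'=e(1+\iota)\zeta x=e(\zeta+\zeta^{-1})x=e(\eta_1^2+\eta_1)x=-ex .
$$
The four numbers $x\cdot\eta_1^{\pm1}\eta_2^{\pm1}x$ are equal, because $\sigma_1$ and $\sigma_2$ fix $x$. Their sum is $x\cdot(\eta_1+\eta_1^{-1})(\eta_2+\eta_2^{-1})x=x^2$. So $x\cdot\xi^{\pm1}x=x^2/4$, and
$$
12\gamma(t)^2=x'^2=3\,x\cdot ex=\tfrac92x^2=36t^2 .
$$
Thus $\gamma$ has multiplier $3$.
\end{proof}

\begin{remark}
The automorphism $\zeta$ is what makes the multiplier odd. The same computation gives $\pi_*f^*=-2\gamma$.
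\end{remark}

\subsection{Completion of proof}

Under either hypothesis, there are a K3 surface $X'$ and an $R$-algebraic similarity $\gamma:T_A\otimes\Q\to T_{X'}\otimes\Q$ with admissible multiplier. In case (a) this is Proposition \ref{prop:a}. In case (b), compose the map of Proposition \ref{prop:b} with push-forward along the given isogeny.

The map $\gamma$ takes $T_A\otimes R$ onto $T_{X'}\otimes R$, and its inverse is $R$-algebraic. The lattice $T_X\cong T_A$ is primitive in $H^2(A,\Z)\cong U^3$. So Proposition \ref{prop:similarity} shows that $\gamma\varphi$ is $R$-algebraic, and hence so is $\varphi=\gamma^{-1}(\gamma\varphi)$. Thus an odd multiple of $\varphi$ is algebraic. Since $2\varphi$ is algebraic as well, so is $\varphi$. This proves Theorem \ref{thm:main}. \qed

\section{An application to principally polarized surfaces}\label{sec:ppas}

We now determine how much of the moduli space $\mathcal A_2$ these results reach. Write $\rho(A)$ for the Picard number. When $\rho(A)=2$, the discriminant $\Delta$ of $\NS(A)$ is that of the Humbert surface on which $A$ lies.

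\begin{corollary}\label{cor:humbert}
Let $(A,\Theta)$ be principally polarized. The Shioda-Inose isometry is algebraic if $\rho(A)\geq3$. It is also algebraic if $\rho(A)=2$ and $-3\Delta$ is a non-square in $\Q_3$ or in $\Q_5$.
\end{corollary}

\begin{proof}
For $n\in\{1,5\}$, consider the indefinite quadratic form
$$
Q_n(L,x,y)=L^2/2+n(x^2+xy+y^2)
$$
on $\NS(A)\oplus\Z^2$. If $\rho(A)\geq3$, it has at least five variables, so it is isotropic over $\Q$.

Suppose that $\rho(A)=2$. The determinant of $Q_n$ is $-3\Delta$ modulo squares, so $Q_n$ is isotropic over $\Q_p$ unless $-3\Delta$ is a square there. If it is a square, then $L^2/2$ is equivalent over $\Q_p$ to $x^2+xy+y^2$, since it represents $1$. In that case $Q_n$ is isotropic when $-n$ is a local norm from $\Q(\sqrt{-3})$. Now $-1$ is a local norm at every prime except $3$, and $-5$ at every prime except $5$. By the Hasse-Minkowski theorem, one of $Q_1,Q_5$ is isotropic over $\Q$.

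This form has a zero over $\Z_2$ with $L=\Theta$, since every $2$-adic unit is a norm from $\Z_2[\omega]$. Approximate this zero by a rational one and clear the odd denominators. We get $L\in\NS(A)$ such that $-L^2/2=n(x^2+xy+y^2)$ is odd. So hypothesis (a) holds.
\end{proof}

\begin{corollary}\label{cor:dense}
The Jacobians of the curves in hypothesis (b) sweep out a surface in $\mathcal A_2$ whose very general point has Picard number one. The principally polarized surfaces of Picard number one with algebraic Shioda-Inose isometry are dense in $\mathcal A_2(\C)$ for the Euclidean topology.
\end{corollary}

\begin{proof}
By \eqref{eq:D}, the curves form an irreducible family, parametrized by $(a_1,a_2,a_3)$ up to scaling. The triple cover is determined by two of its points of total ramification, and their difference is a non-zero $3$-torsion class. So a given curve occurs finitely often, and the family has two moduli.

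Suppose that the very general Jacobian has Picard number at least two. Then $H_1(C,\R)$ has a non-scalar diagonalizable endomorphism $\varepsilon$ which is self-adjoint for the intersection form and commutes with a subgroup of finite index of the monodromy group. Its eigenspaces are two mutually orthogonal symplectic planes.

Let $\lambda$ be an arc in the $s$-line from $0$ or $\infty$ to some $a_j^2$, avoiding the other branch points. Two of its three lifts to $C$ close up to a loop $v(\lambda)$. The preimage of a thin disc around $\lambda$ is an annulus with core $v(\lambda)$. So moving $a_j^2$ around the other end of $\lambda$ shows that a power of the Dehn twist in $v(\lambda)$ lies in the monodromy group. Hence $v(\lambda)$ lies in an eigenspace of $\varepsilon$. If two such arcs meet only at $0$, or only at $\infty$, then their loops cross exactly once, and so lie in the same eigenspace.

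Choose arcs $\lambda_1,\lambda_2,\lambda_3$ from $0$ to $a_1^2,a_2^2,a_3^2$, and arcs $\mu_1,\mu_2$ from $\infty$ to $a_1^2,a_2^2$, all with disjoint interiors. The $v(\lambda_j)$ lie in one eigenspace $V$, which is spanned by $v(\lambda_2)$ and $v(\lambda_3)$. The loop $v(\mu_1)$ misses these two, so it lies in $V^\perp$. Therefore $v(\mu_2)$ does too.

Let $\mu_1'$ be another arc from $\infty$ to $a_1^2$ which, together with $\mu_1$, bounds a thin disc containing $\mu_2$. We choose the disc to meet $\lambda_1$ only at $a_1^2$, and to have $a_2^2$ as its only interior branch point. Since $\mu_1'$ meets $\mu_2$ only at $\infty$, we have $v(\mu_1')\in V^\perp$.

Near the point above $a_1^2$, the lifts of $\lambda_1$ cut out three sectors, and $v(\lambda_1)$ separates one of them from the other two. Each of $v(\mu_1)$ and $v(\mu_1')$ passes through two sectors, and meets $v(\lambda_1)$ at this point only. Both intersection numbers vanish, so the two loops use the same pair of sectors. But the two pairs differ by the monodromy around $a_2^2$, which is a $3$-cycle and fixes no pair. This contradiction proves the first statement.

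For the second, $\Sp_4(\Z[1/3])$ is dense in $\Sp_4(\R)$, so its orbits in the Siegel upper half-space are dense. The surfaces in one orbit are related by isogenies whose degrees are powers of $3$. Apply Theorem \ref{thm:main} to the orbit of a very general Jacobian of the family.
\end{proof}

\section{The integral Hodge conjecture}\label{sec:IHC}

Finally, we pass from transcendental lattices to all Hodge classes.

\begin{theorem}\label{thm:IHC}
Let $A$ satisfy (a) or (b), let $X$ be its partner, and assume that the Hodge endomorphisms of $T_A\otimes\Q$ are scalars. Let $A\to A'$ be an isogeny of squarefree degree $n$, for instance the identity. Then the integral Hodge conjecture holds in all degrees for $X\times A'$. If $A'$ also satisfies (a) or (b) and has partner $X'$, then it holds for $X\times X'$.
\end{theorem}

\begin{proof}
Let $S$ be $A'$ or $X'$. Theorem \ref{thm:main} and the isogeny give an algebraic similarity $\psi:T_X\to T_S$ of multiplier $n$. The surface $X$ has no odd cohomology. By the K\"unneth formula and the Lefschetz $(1,1)$-theorem, it is enough to treat Hodge classes in $H^2(X,\Z)\otimes H^2(S,\Z)$.

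View such a class as a map $f:H^2(X,\Z)\to H^2(S,\Z)$. On $T_X$ it equals $c\psi$ for some $c\in\Q$. Then $f^tf$ acts on $T_X$ as $c^2n$, which must be an integer. Since $n$ is squarefree, $c\in\Z$. After subtracting an algebraic class, we may assume that $f$ vanishes on $T_X$. It then factors through $H^2(X,\Z)/T_X=\NS(X)^*$ and takes values in $\NS(S)$. So it lies in $\NS(X)\otimes\NS(S)$, and is algebraic.
\end{proof}

The assumption on endomorphisms holds when $\rho(A)=1$, and at a very general point of any Humbert surface. For a Jacobian, Kumar \cite{Ku} computed the partner in terms of the Igusa-Clebsch invariants of the curve. Combining his equation with Theorem \ref{thm:IHC} gives the following explicit statement.

\begin{corollary}
Let $C$ be a curve of genus two with Igusa-Clebsch invariants $I_2,I_4,I_6,I_{10}$. Suppose that $J(C)$ is a very general point of the surface in Corollary \ref{cor:dense}, or of a Humbert surface covered by Corollary \ref{cor:humbert}. Then the integral Hodge conjecture holds for the product of $J(C)$ with the elliptic K3 surface
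$$
y^2=x^3-t^3\Big(\frac{I_4}{12}t+1\Big)x+t^5\Big(\frac{I_{10}}4t^2+\frac{I_2I_4-3I_6}{108}t+\frac{I_2}{24}\Big).
$$
\end{corollary}

\end{document}
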